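\documentclass[twocolumn,amsmath,amssymb,prd]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\cL}{{\cal L}}
\newcommand{\cF}{{\cal F}}
\newcommand{\prt}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\half}{\tfrac12}
\newcommand{\du}[1]{{}^\star\!{#1}}
\newcommand{\dv}{\nabla\!\cdot}
\newcommand{\curl}{\nabla\!\times}
\newcommand{\nn}{\nonumber\\}

\begin{document}

\title{Ghost-Free Higgs Mechanisms for the Spin Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that the spin connection can absorb the Nambu-Goldstone
modes of spontaneous Lorentz violation without generating ghosts.
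This solves a problem raised by Bluhm and Kosteleck\'y, at the
linearized level at which it was posed. The starting point is any
ghost-free curvature-squared lagrangian in Riemann-Cartan spacetime
that propagates a massless spin connection. For vacuum values
breaking only the boosts, necessary and sufficient conditions are
obtained for the broken theory to be ghost free and gapped. They are
met by a simple timelike bumblebee model, and they exclude the Maxwell
kinetic term. With a triad of bumblebee fields, a mechanism is
constructed in which two massless connection modes and three
Nambu-Goldstone modes become five massive modes of positive energy
with the same helicities. In a variant, all six Lorentz
Nambu-Goldstone modes propagate before coupling to the connection,
and none remains massless afterwards. For a spacelike bumblebee with
the Maxwell kinetic term, a ghost-free mechanism giving mass to half
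the modes is found using a lagrangian with a multiplier field.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Tensor fields in a fundamental theory may acquire vacuum values that
spontaneously break Lorentz symmetry \cite{ks}. The couplings of such
backgrounds to gravity and matter are described by the Standard-Model
Extension \cite{akgrav}. The breaking also produces Nambu-Goldstone
(NG) modes, and a realistic theory must either accommodate these as
long-range fields or remove them from the massless spectrum.

In an ordinary gauge theory the second option is realized by the
Higgs mechanism. This fails for the metric, since the would-be mass
term contains derivatives \cite{ks2}. Bluhm and Kosteleck\'y
\cite{bk} showed that up to six Lorentz and four diffeomorphism NG
modes can arise. They also observed that in Riemann-Cartan spacetime
the kinetic term of the tensor supplies a true mass term for the spin
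connection. For a satisfactory Higgs mechanism they required a
massless propagating spin connection before the breaking, together
with the absence of ghosts. None of their three linearized examples
achieves this. The first has ghosts, the second has no modes before
the breaking, and the third, based on
$R_{\mu\nu}R^{\mu\nu}-\tfrac13R^2$, fails to yield the desired massive
mode.

Later reviews record the search for a ghost-free example as an open
problem \cite{rb08,rb10}. Recent work on symmetry breaking in
Riemann-Cartan geometry has clarified the vacuum structure and the
identification of the NG modes \cite{rb26}, but we know of no
solution. Ghost-free Lorentz-invariant theories with propagating
torsion have been surveyed extensively \cite{svn,kf,lhl,bms}, and the
masses in them can be viewed as a Higgs effect due to the vierbein
\cite{percacci}. These theories contain no Lorentz-violating tensor.
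Closer to the present problem are gauge theories of noncompact groups
in which the gauge indices are contracted with a positive internal
metric \cite{cahill78,dls}. Cahill has applied this idea to the
Lorentz connection, with masses supplied by one or three vectors
\cite{cahill20}. In that approach the kinetic term of the connection
already involves a preferred internal frame, so it is not built from
curvature and the Minkowski metric alone.

In this paper we solve the problem in the setting of Ref.\ \cite{bk},
namely the quadratic action about a Minkowski vacuum. We determine all
ghost-free gapped mechanisms for curvature-squared lagrangians and
vacuum values breaking only boosts. The third lagrangian of
Ref.\ \cite{bk} turns out to work once the kinetic term of the vector
is changed. We then construct a mechanism that also conserves the
number of modes, as the usual Higgs mechanism does. The main tool is a
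first-order form of the action, of the type used for connection-metric
duality in Ref.\ \cite{bfrt}. A related dual description of Maxwell
theory appears in Ref.\ \cite{ds}.

Section \ref{frame} defines the theories and the stability criterion,
and section \ref{massless} treats the unbroken theory. Sections
\ref{timelike}, \ref{triad}, and \ref{spacelike} concern a timelike
bumblebee, a triad of bumblebees, and a spacelike bumblebee. The
results and their limitations are collected in section \ref{summary}.
We use the signature $(-,+,+,+)$ and $\ep_{0123}=-1$. Brackets on
indices have unit weight, and $\simeq$ denotes equality up to a total
derivative.

\section{Linearized Framework}
\label{frame}

\subsection{Class of theories}

Consider the lagrangian
\beq
\cL=\frac{e\mathring R}{16\pi G_N}+\cL_0+\cL_{\rm SSB}.
\label{full}
\eeq
Here $e$ is the vierbein determinant, and $\mathring R$ is the
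curvature scalar of the metric. The term $\cL_0$ is an arbitrary
Lorentz-invariant quadratic form in the Riemann-Cartan curvature, with
parity-odd terms allowed. The term $\cL_{\rm SSB}$ contains a kinetic
piece quadratic in the covariant derivative of one or more tensors. As
in Ref.\ \cite{bk}, it also contains a Lagrange-multiplier potential
that freezes all excitations of these tensors except the NG modes.

We expand about a Minkowski vierbein, vanishing spin connection
$\om_{\mu ab}$, and constant tensor vacuum values. In unitary gauge
the local components of the tensors equal their vacuum values, so
their covariant derivatives are linear in $\om$. For a vector,
$D_\mu B_a=\om_{\mu ab}b^b$. Both $\cL_0$ and $\cL_{\rm SSB}$ then
start at second order in $\om$, and the vierbein in them can be
replaced by its vacuum value. The first term in Eq.\ \rf{full}
therefore decouples. It describes the two usual gravitons, which are
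omitted from all counts below. What remains is
\beq
\cL=\cL_0(\prt\om)+\cL_m(\om),
\label{quad}
\eeq
where $\cL_m$ is a mass term. Greek indices are used for both frames
from now on.

The NG modes ${\cal E}_{\mu\nu}$ can be restored by the shift
$\om_{\lambda\mu\nu}\to\om_{\lambda\mu\nu}
+\prt_\lambda{\cal E}_{\mu\nu}$. Their dynamics in the absence of the
connection is given by $\cL_m(\prt{\cal E})$, which we call the NG
theory.

\subsection{Stability criterion}

At each spatial momentum $\vec k\neq0$, Eq.\ \rf{quad} defines a
mechanical system with finitely many variables. We call the theory
{\it ghost free} if, for every $\vec k\neq0$, the hamiltonian is
positive definite after the constraints are imposed and the gauge
freedom is removed. This excludes negative-energy modes, tachyons,
gradient instabilities, and modes of zero frequency. We call a
ghost-free theory {\it gapped} if it has at least one mode and all
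frequencies $k_0$ exceed a positive constant.

Two elementary facts are used throughout. First, fields that can be
solved for algebraically from their own equations may be eliminated
without changing the physical phase space or the energy \cite{ht}.
This applies in particular to a Lagrange multiplier together with a
field for which its constraint can be solved. At fixed $\vec k\neq0$,
division by $k=|\vec k|$ is algebraic. Second, an unconstrained
quadratic hamiltonian is not positive definite if the square of one of
the canonical variables is missing from it.

When rotations are unbroken, different helicities decouple. For
helicities $\pm1$ and $\pm2$ we expand in real normalized
eigenfunctions of the curl, with eigenvalue $\kappa=\pm k$. Each
amplitude is denoted by the same letter as its field. A subscript $L$
marks a longitudinal component.

\subsection{Decompositions}

The linearized curvature is
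$R_{\lambda\mu\nu\rho}=\prt_\lambda\om_{\mu\nu\rho}
-\prt_\mu\om_{\lambda\nu\rho}$.
With $t_\nu=\om^\rho{}_{\nu\rho}$, the Ricci tensor is
$R_{\mu\nu}=\prt_\mu t_\nu-\prt^\rho\om_{\mu\nu\rho}$, and
$R=2\prt^\mu t_\mu$. The Einstein tensor is a divergence,
\bea
G_{\mu\nu}&=&\prt^\rho W_{\mu\nu\rho},\nn
W_{\mu\nu\rho}&=&-\om_{\mu\nu\rho}+\eta_{\mu\rho}t_\nu
-\eta_{\mu\nu}t_\rho .
\label{W}
\eea

We split the 24 components of the connection as
\bea
\om_{0j0}&=&a_j,\qquad\quad \om_{ij0}=K_{ij},\nn
\om_{0jk}&=&\ep_{jkl}r_l,\qquad \om_{ijk}=\ep_{jkl}\Gamma_{il},\nn
K_{ij}&=&\si_{ij}+\tfrac13\theta\delta_{ij}+\ep_{ijk}w_k,\nn
\Gamma_{ij}&=&\Sigma_{ij}+\tfrac13 s\delta_{ij}+\half\ep_{ijk}\tau_k,
\eea
where $\si_{ij}$ and $\Sigma_{ij}$ are symmetric and traceless. Then
$t_0=-\theta$ and $t_j=\tau_j-a_j$, so that
\bea
W_{0j0}&=&-\tau_j,\qquad W_{0jk}=-\ep_{jkl}r_l,\nn
W_{ij0}&=&\theta\delta_{ij}-K_{ij},\nn
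W_{ijk}&=&\ep_{jkl}\big[-\Gamma_{(il)}
+\ep_{ilm}(\half\tau_m-a_m)\big].
\label{Wcomp}
\eea

For an arbitrary tensor $f_{\mu\nu}$, define
$X_{\mu\nu\rho}=\prt_\nu f_{\mu\rho}-\prt_\rho f_{\mu\nu}$, with
components $E_{\mu j}=X_{\mu0j}$ and
$C_{\mu l}=\half\ep_{ljk}X_{\mu jk}$. Integration by parts gives
\bea
f^{\mu\nu}G_{\mu\nu}&\simeq&\half X^{\mu\nu\rho}W_{\mu\nu\rho}\nn
&=&\tau_jE_{0j}+r_jC_{0j}-(K_{ij}-\theta\delta_{ij})E_{ij}\nn
&&-\Gamma_{(ij)}C_{ij}+(\half\tau_k-a_k)\ep_{kij}C_{ij}.
\label{fG}
\eea

We also need the dual connection
$\du{\om}_{\lambda\mu\nu}
=\half\ep_{\mu\nu}{}^{\rho\si}\om_{\lambda\rho\si}$.
The duality acts as $(a,K)\to(r,\Gamma)$ and $(r,\Gamma)\to-(a,K)$. A
star on a curvature means that it is evaluated for $\du{\om}$. For
example,
\beq
\du{R}=2\big[\dot s-\dv(\vec r+2\vec w)\big].
\label{starR}
\eeq
A duality rotation is the change of variable
\beq
\hat\om=\om\cos\vt+\du{\om}\sin\vt,\qquad 0\le\vt<\pi .
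\label{rot}
\eeq

\section{Massless Spin Connection}
\label{massless}

The ghost-free parity-even lagrangians with a massless spin connection
were studied in Ref.\ \cite{kf}. Here we derive the form needed below,
including parity-odd terms.

\subsection{First-order form}

The 36 components of the curvature comprise the Weyl part, the
symmetric traceless Ricci tensors $S_{\mu\nu}$ and $\du{S}_{\mu\nu}$,
the two-form $R_{[\mu\nu]}$, and the scalars $R$ and $\du{R}$. The two
invariants quadratic in the Weyl part can be removed using the Euler
and Pontryagin densities. Hence
\beq
\cL_0\simeq q_2(S,\du{S})+q_1(R_{[\mu\nu]})+q_0(R,\du{R}).
\label{q}
\eeq
Here $q_2$ and $q_0$ are binary quadratic forms, and $q_1$ is a
combination of the two invariants of a two-form. The family \rf{q} is
mapped to itself by duality rotations.

Only $q_2$ contributes at helicity $\pm2$, where Eq.\ \rf{fG} gives
\beq
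S=\dot\si-\kappa\Sigma,\qquad \du{S}=\dot\Sigma+\kappa\si .
\label{hel2}
\eeq
If $q_2$ has rank two, this sector is unconstrained. Its hamiltonian
is a quadratic form in the momenta plus
$\kappa(p_\si\Sigma-p_\Sigma\si)$, which is indefinite. Ghost freedom
thus requires rank at most one. After a duality rotation we can take
$q_2=g\hat S_{\mu\nu}\hat S^{\mu\nu}$, where $g$ may vanish. We omit
the hats until section \ref{timelike}.

A Legendre transformation now puts $\cL_0$ in the form
\beq
\cL_0=f^{\mu\nu}G_{\mu\nu}+\half\vp\,\du{R}-U(f,\vp),
\label{first}
\eeq
with auxiliary fields $f_{\mu\nu}$ and $\vp$ and a Lorentz-invariant
quadratic form $U$. If one of the forms in Eq.\ \rf{q} is degenerate,
then $(f,\vp)$ is restricted to an invariant subspace. Such
restrictions are imposed by multipliers included in $U$. Apart from
these multipliers, the general form at $\vp=0$ is
\bea
U&=&\half A(f_{\mu\nu}f^{\nu\mu}-f^2)
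+\al f_{[\mu\nu]}f^{[\mu\nu]}\nn
&&-\half\beta\ep^{\lambda\mu\nu\rho}f_{\lambda\mu}f_{\nu\rho}
+\zeta f^2,
\label{U}
\eea
where $f=f^\mu{}_\mu$, and $A=1/2g$ when $g\neq0$.

\subsection{Reduction}

In Eq.\ \rf{fG}, the field $\Sigma_{ij}$ is a multiplier for the
symmetric traceless part of $C_{ij}$. For $\vec k$ along the third
axis, its five constraints are
\beq
f_{12}=f_{21}=f_{31}=f_{32}=f_{11}-f_{22}=0.
\eeq
The remaining components can be parametrized invertibly as
\bea
f_{ij}&=&\prt_j\xi_i+\Phi\delta_{ij},\qquad
f_{i0}=\dot\xi_i+N_i,\nn
f_{0i}&=&\prt_i\xi_0+V_i,\qquad
f_{00}=\dot\xi_0+\Phi+\Psi,
\label{param}
\eea
with $\dv\vec V=0$. This gives $C_{(ij)}=0$,
$\ep_{kij}C_{ij}=2\prt_k\Phi$, and
$E_{ij}=\dot\Phi\delta_{ij}-\prt_jN_i$. Introduce the abbreviation
\beq
\Theta=3\dot\Phi-\dv\vec N .
\eeq
Equations \rf{fG} and \rf{starR} then turn Eq.\ \rf{first} into
\bea
\cL_0&\simeq&\vec\tau\cdot(\dot{\vec V}-\nabla\Psi)
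+\vec r\cdot(\curl\vec V+\nabla\vp)\nn
&&-s\dot\vp-2\vec a\cdot\nabla\Phi+\tfrac23\theta\,\Theta
+\si_{ij}\prt_iN_j\nn
&&+\vec w\cdot(2\nabla\vp-\curl\vec N)-U .
\label{master}
\eea
For $\vp=\zeta=0$, substitution of Eq.\ \rf{param} in Eq.\ \rf{U}
yields
\bea
-U&\simeq&\half\al\big[(\dot{\vec\xi}+\vec N-\nabla\xi_0-\vec V)^2
-(\curl\vec\xi\,)^2\big]\nn
&&+\beta(\vec N-\vec V)\cdot\curl\vec\xi
+A\vec V\cdot(\dot{\vec\xi}+\vec N)\nn
&&+A\big[\xi_0\Theta+(\Phi-\Psi)\dv\vec\xi-3\Phi\Psi\big].
\label{Ured}
\eea
The same reduction applies to $\cL_0+\cL_m$ whenever $\cL_m$ is
independent of $\Sigma_{ij}$.

\subsection{Admissible lagrangians}

In the unbroken theory, all connection components in Eq.\ \rf{master}
are multipliers. The field $\vec r$ sets $\vec V=0$ and $\vp=0$, while
$\vec a$, $\vec\tau$, and $\si_{ij}$ set $\Phi$, $\Psi$, and $\vec N$
to zero. Therefore $f_{\mu\nu}=\prt_\nu\xi_\mu$. The terms in $A$ and
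$\beta$ become total derivatives, leaving
\beq
\cL_0\to-\tfrac14\al F_{\mu\nu}F^{\mu\nu}-\zeta(\prt^\mu\xi_\mu)^2,
\label{maxwell}
\eeq
together with any multipliers in $U$. Here
$F_{\mu\nu}=\prt_\mu\xi_\nu-\prt_\nu\xi_\mu$.

If $g=0$, a multiplier sets the symmetric traceless part of
$\prt_\nu\xi_\mu$ to zero. At $\vec k\neq0$ the spatial components of
this condition give $\vec\xi=0$, and the mixed ones then give
$\xi_0=0$. There are no modes.

If $q_1=0$, a multiplier imposes $F_{\mu\nu}=0$, so that
$\xi_\mu=\prt_\mu\phi$. The lagrangian either vanishes or is
equivalent to $\lambda\Box\phi$ plus a multiple of $\lambda^2$. In the
latter case the kinetic matrix is indefinite.

A nonzero $q_1$ is automatically nondegenerate, so in the remaining
cases only the trace of $f_{\mu\nu}$ can be restricted. If $\al=0$,
there are no modes, because $\xi_L$ either drops out or is determined
algebraically. Suppose $\al\neq0$. If $\zeta\neq0$ or the trace is
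restricted, then $\xi_0$ is an unconstrained canonical variable that
enters the hamiltonian only linearly, and ghost freedom fails.
Otherwise Eq.\ \rf{maxwell} is the Maxwell lagrangian, which is ghost
free for $\al>0$.

Call $\cL_0$ {\it admissible} if it is ghost free and has a
propagating mode. We have found that {\it $\cL_0$ is admissible
exactly when a duality rotation brings it to the form \rf{first}, with
$U(f,0)$ given by Eq.\ \rf{U} for unrestricted $f_{\mu\nu}$ and with
$A\neq0$, $\al>0$, $\zeta=0$. It then propagates two massless modes,
of helicities $\pm1$.}

We say that $\cL_0$ is of Ricci type if the rotation angle is $\vt=0$.
The parity-even examples of this type are
\bea
\cL_0&=&eg\big(R_{(\mu\nu)}R^{(\mu\nu)}-\tfrac13R^2\big)\nn
&&+eg'R_{[\mu\nu]}R^{[\mu\nu]}+e\gamma(\du{R})^2 .
\label{ricci}
\eea
For these,
\beq
A=\frac1{2g},\qquad \al=\frac1{4g}+\frac1{4g'},\qquad\beta=0,
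\label{dict}
\eeq
and $U$ contains the additional term $\vp^2/16\gamma$ when
$\gamma\neq0$. The third model of Ref.\ \cite{bk} has $g=g'$ and
$\gamma=0$.

\section{Timelike Bumblebee}
\label{timelike}

\subsection{Mass terms}

Suppose the vacuum value breaks the boosts and preserves the
rotations. The simplest case is a timelike bumblebee field, but the
rank of the tensor plays no role. The covariant derivative in unitary
gauge involves only $a_j$ and $K_{ij}$, and rotation invariance
restricts the mass term to
\bea
\cL_m&=&\half c_a\vec a^{\,2}+c_\times\vec a\cdot\vec w
-c_w\vec w^{\,2}\nn
&&-\half c_\si\si_{ij}\si_{ij}-\half c_\theta\theta^2 .
\label{Lm}
\eea
These are the acceleration, twist, shear, and expansion terms of
Einstein-aether theory \cite{jm}, with one parity-odd addition.

The NG theory is obtained by setting $a_j=\dot u_j$ and
$K_{ij}=\prt_iu_j$. The $c_\times$ term is then a total derivative, so
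no NG mode propagates if $c_a=0$. In this section we therefore assume
$c_a\neq0$. Define
\beq
\bar c_w=c_w+\frac{c_\times^2}{2c_a},\qquad
\ell=\frac12\Big(\frac1{c_\si}+\frac1{\bar c_w}\Big),
\label{ell}
\eeq
the second quantity being used only when $c_\si\bar c_w\neq0$.

\subsection{Fate of the NG modes}

Let $\cL_0$ be admissible. The formulae of section \ref{massless}
apply to $\hat\om$, whereas Eq.\ \rf{Lm} refers to $\om$. There are
three cases to examine.

First, suppose $c_\si\neq0$ and $\vt\neq0$. At helicity $\pm2$ the
lagrangian is
\beq
f(\dot{\hat\si}-\kappa\hat\Sigma)-\frac{f^2}{4g}-\half c_\si\si^2,
\quad
\hat\Sigma=\frac{\hat\si\cos\vt-\si}{\sin\vt},
\eeq
where $f$ is the corresponding amplitude of $f_{ij}$. Treat $\hat\si$
and $\si$ as independent, and eliminate the auxiliary field $\si$.
This leaves the unconstrained canonical pair $(\hat\si,f)$, with
\beq
H=\Big(\frac1{4g}-\frac{\kappa^2}{2c_\si\sin^2\vt}\Big)f^2
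+\kappa f\hat\si\cot\vt .
\eeq
There is no $\hat\si^2$ term, so the theory is not ghost free.

Second, suppose $c_\si=0$, with any $\vt$. Both $\hat\Sigma_{ij}$ and
$\hat\si_{ij}$ are multipliers, so Eq.\ \rf{master} applies and
$\vec N=0$. At helicity $\pm1$ the lagrangian is
\bea
\cL&=&(\tau\cos\vt-2w\sin\vt)\dot V\nn
&&+\kappa(r\cos\vt-a\sin\vt)V+\cL_m-U .
\eea
If $\cos\vt\neq0$, the multiplier $r$ sets $V=0$. What remains for
$\xi$ is $\half\al(\dot\xi^2-k^2\xi^2)$, and the original modes stay
massless. If $\cos\vt=0$, eliminate $a$ and introduce the momentum $p$
conjugate to $\xi$. The pairs $(\xi,p)$ and $(V,-2w)$ are
unconstrained. At $\xi=w=0$ the hamiltonian is
\beq
H=\frac{[p+(\al-A)V]^2}{2\al}
+\frac12\Big(\frac{k^2}{c_a}-\al\Big)V^2,
\eeq
which takes negative values at small $k$. In neither case is the
theory ghost free and gapped.

Third, suppose $c_\si\neq0$ and $\vt=0$. The multipliers $\vec r$ and
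$\vec\tau$ in Eq.\ \rf{master} give $\vec V=0$ and $\vp=\Psi=0$. At
helicity $\pm2$ only the auxiliary field $\si$ is left, so there are
no modes.

At helicity $\pm1$, eliminating $\si_{ij}$ and $a$ produces the terms
\beq
\frac{k^2N^2}{4c_\si}-\bar c_ww^2-\kappa wN .
\eeq
If $\bar c_w=0$, then $w$ sets $N=0$, and the original modes again
stay massless. Assume from now on that $\bar c_w\neq0$. Eliminating
$w$ and adding Eq.\ \rf{Ured} gives
\beq
\cL=\half\al\big[(\dot\xi+N)^2-k^2\xi^2\big]+\beta\kappa N\xi
+\half\ell k^2N^2 .
\label{vec}
\eeq
In first-order form, $N$ multiplies $p+\beta\kappa\xi$. If $\ell=0$,
this combination must vanish. The term $p\dot\xi$ then becomes a total
derivative, and no mode survives. If $\ell\neq0$, the field $N$ is
auxiliary, and
\beq
H=\frac{p^2}{2\al}+\frac{\al k^2\xi^2}{2}
+\frac{(p+\beta\kappa\xi)^2}{2\ell k^2}.
\label{Hvec}
\eeq
This is positive definite for all $k$ exactly when $\ell>0$. The
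squared frequency is the determinant of the hessian of $H$,
\beq
k_0^2=k^2+m^2,\qquad m^2=\frac{\al^2+\beta^2}{\al\ell}.
\label{mass}
\eeq

It remains to treat helicity zero. Since $c_a\bar c_w\neq0$, the
fields $a_L$ and $w_L$ are auxiliary. They generate a term
$h(\nabla\Phi)^2$, where the value of the constant $h$ is not needed.
Eliminate $\si_{ij}$ as well, introduce the momentum $\vec p$, and
replace $\theta$ by $\Pi=\tfrac23\theta+A\xi_0$. With all vectors
longitudinal, the result is
\bea
\cL&=&\vec p\cdot(\dot{\vec\xi}+\vec N-\nabla\xi_0)
-\frac{\vec p^{\,2}}{2\al}+\Pi\,\Theta
+\frac{(\dv\vec N)^2}{3c_\si}\nn
&&-\tfrac98c_\theta(\Pi-A\xi_0)^2+A\Phi\dv\vec\xi+h(\nabla\Phi)^2 .
\label{scal}
\eea
If $c_\theta\neq0$, both $\xi_0$ and $N_L$ are auxiliary. The pairs
$(\xi_L,p_L)$ and $(\Phi,3\Pi)$ are then unconstrained, and $\xi_L$
enters the hamiltonian only through $-A\Phi\dv\vec\xi$. The
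hamiltonian is indefinite. If instead $c_\theta=0$, then $\xi_0$ sets
$p_L=0$, after which $\xi_L$ sets $\Phi=0$ and $\Pi$ sets $N_L=0$.
There are no modes of helicity zero.

This exhausts the possibilities. {\it For an admissible $\cL_0$ and a
vacuum value breaking only boosts, with $c_a\neq0$, the broken theory
is ghost free and gapped if and only if $\cL_0$ is of Ricci type and}
\beq
c_\theta=0,\qquad c_\si\bar c_w\neq0,\qquad
\frac1{c_\si}+\frac1{\bar c_w}>0 .
\label{cond}
\eeq
{\it The spectrum then consists of two modes, with helicities $\pm1$
and the dispersion relation \rf{mass}.}

The Maxwell kinetic term $-\tfrac14B_{\mu\nu}B^{\mu\nu}$, where
$B_{\mu\nu}=D_\mu B_\nu-D_\nu B_\mu$, has $c_a=b^2$, $c_w=2b^2$, and
$c_\si=0$ for $b^\mu=(b,0,0,0)$. It is therefore excluded for every
admissible $\cL_0$. This accounts for the failure of the third example
in Ref.\ \cite{bk}.

\subsection{Illustrative model}

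The conditions \rf{cond} are met by
\bea
e^{-1}\cL&=&g\big(R_{\mu\nu}R^{\mu\nu}-\tfrac13R^2\big)
-\half D_\mu B_\nu D^\mu B^\nu\nn
&&+\tfrac16(D_\mu B^\mu)^2-\lambda(B_\mu B^\mu+b^2)
\label{model}
\eea
with $g>0$. Here $c_a=c_\si=c_w=b^2$ and $c_\theta=c_\times=0$. The NG
theory is
\beq
\half b^2\big[\dot u_j\dot u_j-\prt_iu_j\prt_iu_j
+\tfrac13(\dv\vec u)^2\big],
\eeq
and it has three positive-energy modes with squared speeds $1$, $1$,
and $2/3$. In the coupled theory no massless NG mode remains, and the
spin connection has mass
\beq
m^2=b^2/2g .
\label{mmodel}
\eeq

The massive wave can be displayed directly. Take
$\om_{ij0}=\prt_jn_i$ with $\dv\vec n=0$, and let the other
independent components vanish. Then $R_{ij}=\prt_j\dot n_i$,
$R_{i0}=\nabla^2n_i$, and $R=0$. The tensor $f_{\mu\nu}=2gR_{\mu\nu}$
has the form \rf{param}, with $\vec\xi=2g\dot{\vec n}$,
$\vec N=2g\Box\vec n$, and all other fields zero. The only field
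equation not satisfied identically is that of $K_{ij}$, which reads
$\prt_jN_i=b^2K_{ij}$. It gives $2g\Box\vec n=b^2\vec n$, confirming
Eq.\ \rf{mmodel}.

The wave contains both the symmetric and the antisymmetric parts of
$K_{ij}$. Either part can be removed by a gauge transformation of
$\cL_0$, which is why both need a mass term.

A massive field with only two polarizations is familiar from
Lorentz-violating electrodynamics \cite{gg,dps}. Here it means that
the number of modes drops from five to two. The classification shows
that no choice of couplings in this section gives the massive
connection additional polarizations. For that, rotations must be
broken as well.

\section{Bumblebee Triad}
\label{triad}

\subsection{Mass terms}

Consider three vectors $B^a_I$, $I=1,2,3$, with the
Lagrange-multiplier potential
\beq
\lambda^{IJ}(\eta_{ab}B^a_IB^b_J-b^2\delta_{IJ}).
\eeq
The vacuum value $B^a_I=b\delta^a_I$ breaks all six Lorentz
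generators. It is invariant under a rotation combined with a rotation
of the label $I$, so the helicity decomposition still applies.

Let $n_I^a=B_I^a/b$, and complete these vectors to an orthonormal
frame $n_P^a$, $P=0,\ldots,3$, using the Levi-Civita tensor. The
scalars $n_P^\mu n_Q^aD_\mu n_{Sa}$ are polynomial in $B_I^a$ and
linear in its covariant derivative. In unitary gauge they reduce at
linear order to the components $\om_{PQS}$. Every quadratic form in
$\om$ therefore arises from a covariant kinetic term. We choose
\bea
\cL_m&=&\half c_r\vec r^{\,2}-\half c_\tau\vec\tau^{\,2}
-\half c_ss^2\nn
&&+\half c_a\vec a^{\,2}-c_w\vec w^{\,2}
-\half c_\si\si_{ij}\si_{ij},
\label{Ltriad}
\eea
with
\beq
c_r,c_\tau,c_s>0,\quad c_\si,c_w>2c_r,\quad 0\le c_a<4c_\tau .
\label{ctriad}
\eeq
For $\cL_0$ we take Eq.\ \rf{ricci} with
\beq
g>0,\qquad g'<-g,\qquad \gamma>0 .
\label{gtriad}
\eeq
By Eq.\ \rf{dict}, this implies $A>2\al>0$. In particular, $\cL_0$ is
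admissible.

In the NG theory the rotation modes $\vec v$ enter through
$\vec r=\dot{\vec v}$ and $\Gamma_{ij}=\prt_iv_j$. Their lagrangian is
\beq
\half c_r\dot{\vec v}^{\,2}-\half c_\tau(\curl\vec v)^2
-\half c_s(\dv\vec v)^2,
\eeq
which describes three massless positive-energy modes of helicities
$\pm1$ and $0$. The boost modes $\vec u$ have positive-definite
gradient energy. They are auxiliary for $c_a=0$, and they provide
three more massless positive-energy modes for $c_a>0$.

\subsection{Fate of the NG modes}

Since Eq.\ \rf{Ltriad} is independent of $\Sigma_{ij}$, we can use
Eqs.\ \rf{master} and \rf{Ured}, with $-\vp^2/16\gamma$ added to the
latter. As before, there are no modes of helicity $\pm2$.

At helicity $\pm1$ the field $a$ decouples, and $r$, $\tau$, $w$, and
$\si_{ij}$ are auxiliary. Eliminating them gives
\bea
\cL&=&\half\al\big[(\dot\xi+N-V)^2-k^2\xi^2\big]+AV(\dot\xi+N)\nn
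&&+\half\ell k^2N^2+\frac{\dot V^2}{2c_\tau}-\frac{k^2V^2}{2c_r},
\eea
where $\ell=(1/c_\si+1/c_w)/2$. The conditions \rf{ctriad} and
\rf{gtriad} imply
\beq
0<\ell c_r<\half,\qquad \Delta\equiv A(A-2\al)/\al>0 .
\eeq
Let $p$ and $P$ be the momenta conjugate to $\xi$ and $V$. After $N$
is eliminated, the hamiltonian is
\bea
H&=&\frac12\Big(\frac1\al+\frac1{\ell k^2}\Big)p^2
+\frac{\al-A}{\al}\,pV\nn
&&+\frac12\Big(\Delta+\frac{k^2}{c_r}\Big)V^2
+\half\al k^2\xi^2+\half c_\tau P^2 .
\eea
The $(p,V)$ block of its hessian has positive diagonal entries. Using
$(\al-A)^2=\al(\al+\Delta)$, the determinant of this block is
\beq
\frac{\Delta}{\ell k^2}+\frac{k^2}{\al c_r}+\frac1{\ell c_r}-1>0 .
\eeq
Hence $H$ is positive definite for every $k>0$. Hamilton's equations
give
\beq
\Big(k_0^2-k^2-\frac\al\ell\Big)
\Big(k_0^2-\frac{c_\tau}{c_r}k^2-c_\tau\Delta\Big)
=c_\tau(\al+\Delta)k^2 .
\label{disp}
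\eeq
Both roots $k_0^2$ are positive and continuous in $k$. They tend to
$\al/\ell$ and $c_\tau\Delta$ as $k\to0$, and they grow without bound
as $k\to\infty$. There are thus four gapped modes of helicity $\pm1$.
At large $k$ their squared speeds approach $1$ and $c_\tau/c_r$, which
are those of the massless connection and of the transverse rotation NG
modes.

At helicity zero there are two decoupled systems. The first consists
of $\vp$ and the auxiliary fields $s$, $r_L$, and $w_L$. It reduces to
\beq
\cL=\frac{\dot\vp^2}{2c_s}
-\Big(\frac1{2c_r}-\frac1{c_w}\Big)(\nabla\vp)^2
-\frac{\vp^2}{16\gamma}.
\eeq
Because $c_w>2c_r$, this is a positive-energy mode with squared gap
$c_s/8\gamma$.

In the second system, a shift of $\theta$ absorbs the term
$A\xi_0\Theta$, and $\theta$ imposes $\dv\vec N=3\dot\Phi$. The field
$\xi_0$ then appears only in the first square in Eq.\ \rf{Ured}, and
its elimination removes that square. This leaves $\xi_L$ as a
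multiplier imposing $\Psi=\Phi$. After $\si_{ij}$ and $\tau_L$ are
eliminated, we obtain
\beq
\cL=\frac{3\dot\Phi^2}{c_\si}+\frac{(\nabla\Phi)^2}{2c_\tau}
-3A\Phi^2-2\vec a\cdot\nabla\Phi+\half c_a\vec a^{\,2}.
\eeq
For $c_a=0$, the multiplier $a_L$ sets $\Phi=0$. For $0<c_a<4c_\tau$,
eliminating $a_L$ yields one positive-energy mode with
\beq
k_0^2=\frac{c_\si}{3}\Big(\frac2{c_a}-\frac1{2c_\tau}\Big)k^2+Ac_\si .
\eeq

Collecting the sectors, we conclude that {\it under the conditions
\rf{ctriad} and \rf{gtriad}, the unbroken theory and the NG theory are
separately ghost free, and the coupled theory is ghost free and
gapped. For $c_a=0$, the two massless connection modes and the three
propagating NG modes are replaced by five massive modes with the same
helicities, $\pm1$, $\pm1$, and $0$. For $c_a>0$, all six Lorentz NG
modes propagate in the NG theory, and the coupled theory has exactly
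six modes, all massive.}

\section{Spacelike Bumblebee}
\label{spacelike}

In Ref.\ \cite{rb08} the problem is phrased as a search for connection
kinetic terms compatible with the Maxwell kinetic term of the
bumblebee. Section \ref{timelike} excludes a gapped solution for a
timelike vacuum value. For a spacelike one, we now obtain ghost-free
mass generation by allowing a multiplier field in $\cL_0$.

Take
\beq
\cL_0=e\big(f^{\mu\nu}\,\du{G}_{\mu\nu}
-\al f_{[\mu\nu]}f^{[\mu\nu]}\big),\qquad\al>0 .
\label{Lmult}
\eeq
This is Eq.\ \rf{first} with $\vt=\pi/2$ and $A=\beta=\zeta=\vp=0$.
The antisymmetric part of $f_{\mu\nu}$ is auxiliary, while the
symmetric part is a multiplier. The derivation of Eq.\ \rf{maxwell} is
unchanged, so the theory is ghost free with two massless modes. Add
\beq
\cL_{\rm SSB}=-\tfrac14eB_{\mu\nu}B^{\mu\nu}
-e\lambda(B_\mu B^\mu-b^2),
\label{LKS}
\eeq
with $b^\mu=(0,0,0,b)$. Its NG theory is electrodynamics in axial
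gauge, with two modes \cite{bk}.

Use as independent variables the components
$Y_{\mu\nu\rho}=\om_{\nu\mu\rho}-\om_{\rho\mu\nu}$, which determine
$\om$ uniquely. In unitary gauge $B_{\nu\rho}=-bY_{3\nu\rho}$.
Moreover,
\beq
W_{\mu\nu\rho}(\du{\om})
=-\half\ep_{\nu\rho}{}^{\lambda\si}Y_{\mu\lambda\si}.
\eeq
For $\mu=0$ this follows from the first line of Eq.\ \rf{Wcomp}, and
Lorentz covariance extends it to all $\mu$.

By the first line of Eq.\ \rf{fG}, the fields $Y_{\mu\nu\rho}$ with
$\mu\neq3$ are multipliers that set the corresponding $X_{\mu\nu\rho}$
to zero. We can therefore write
$f_{\mu\nu}=\prt_\nu\xi_\mu+b\delta^3_\mu Z_\nu$, where the redundant
field $\xi_3$ is kept for convenience. Eliminating the auxiliary field
$Y_{3\nu\rho}$ gives
\bea
\cL&=&-\tfrac14Z_{\mu\nu}Z^{\mu\nu}
-\tfrac14\al\cF_{\mu\nu}\cF^{\mu\nu},\nn
\cF_{\mu\nu}&=&F_{\mu\nu}+b(Z_\mu\delta^3_\nu-Z_\nu\delta^3_\mu),
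\label{Lspace}
\eea
where $Z_{\mu\nu}=\prt_\mu Z_\nu-\prt_\nu Z_\mu$.

Let $\vec P$ and $\vec p$ be conjugate to $\vec Z$ and $\vec\xi$. The
fields $\xi_0$ and $Z_0$ impose the first-class constraints
$\dv\vec p=0$ and $\dv\vec P+bp_3=0$, which leave four modes. The
hamiltonian is
\beq
H=\half\vec P^{\,2}+\tfrac14Z_{ij}Z_{ij}+\frac{\vec p^{\,2}}{2\al}
+\tfrac14\al\cF_{ij}\cF_{ij}.
\eeq
It is nonnegative, and it vanishes only on pure gauge configurations.

To find the frequencies, set $\xi_3=0$ and
$Q=k_1^2+k_2^2-k_0^2$. Consider either of the two polarizations
orthogonal to the momentum within the $012$ subspace. The lagrangian
is proportional to
\beq
(Q+k_3^2)|Z|^2+\al Q|\xi|^2+\al|bZ-ik_3\xi|^2 .
\eeq
Its determinant vanishes when $(Q+k_3^2)^2+m^2Q=0$, where
$m^2=\al b^2$. The solutions are
\beq
k_0^2=k_1^2+k_2^2+\Big(\sqrt{k_3^2+\tfrac14m^2}\pm\half m\Big)^2 ,
\eeq
and each occurs twice. This is the dispersion relation of
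Carroll-Field-Jackiw electrodynamics with a spacelike coefficient
\cite{cfj}.

Thus {\it the theory defined by Eqs.\ \rf{Lmult} and \rf{LKS} is ghost
free and conserves the number of modes. Two of its four modes acquire
the gap $m$, while the other two remain gapless.}

\section{Summary}
\label{summary}

We have shown that a massless, ghost-free spin connection can acquire
a mass through spontaneous Lorentz violation while remaining ghost
free. For curvature-squared lagrangians and vacuum values breaking
only boosts, the gapped theories are those of Ricci type satisfying
Eq.\ \rf{cond}. A simple example is Eq.\ \rf{model}. A triad of
bumblebees gives a gapped mechanism that conserves the number and
helicities of the modes. The Maxwell kinetic term cannot produce a
gapped theory for a timelike vacuum value, but it gives mass to half
the modes in the spacelike model of section \ref{spacelike}.

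These results concern the quadratic action, and we make no claim of
nonlinear consistency. As in the examples of Ref.\ \cite{bk}, the
antisymmetric vierbein fluctuation is absent from the quadratic action
in unitary gauge but reappears in the interactions. This accidental
symmetry cannot be avoided with an admissible $\cL_0$. A
curvature-squared term that depends on the vierbein only through the
metric changes sign under $\om\to\du{\om}$, so its form $q_2$ is
traceless and cannot have rank one. Accidental symmetries restrict the
allowed sources and can signal strong coupling, and constraints in
theories with torsion can change at nonlinear order \cite{yn}. We have
also not shown that the tuning $c_\theta=0$ survives radiative
corrections.

Besides these issues, it would be useful to extend the classification
to spacelike and lightlike vacuum values and to lagrangians with
general torsion-squared terms. The first-order form \rf{first} offers
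a natural starting point for this.

\end{document}
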